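\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newenvironment{xpl}{\bigskip\noindent{\bf Key Example}\ }{\hfill$\Box$\bigskip}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\medskip}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\begin{document}
\sloppy
\title{On the Curvature of Four-Manifolds with Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma$ be a symplectic surface in a compact symplectic $4$-manifold $(X,\omega_0)$. Let $\beta\in(0,1]$, and suppose that $a=c_1(X)-(1-\beta)[\Sigma]$ has negative product with $[\omega_0]$. We show that, after blowing up at least $a^2/3$ points off $\Sigma$, there is no Einstein metric with cone angle $2\pi\beta$ along $\Sigma$. LeBrun proved this when $1/\beta$ is an integer, and conjectured that the restriction is unnecessary. The proof gives sharp curvature estimates for all edge-cone metrics with angle at most $2\pi$, and does not require the edge to be symplectic.
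\end{abstract}

\bigskip
Let $M$ be a smooth compact connected oriented $4$-manifold, and let $\Sigma\subset M$ be a compact oriented embedded surface, possibly disconnected. Identify a neighborhood of $\Sigma$ with a disk bundle in its normal bundle. Let $\rho$ be the radius function, let $\eta$ be a connection form on the unit circle bundle, with integral $2\pi$ on each fiber, and let $w$ be the pull-back of a metric on $\Sigma$. Following Atiyah and LeBrun \cite{al}, an {\em edge-cone metric of cone angle $2\pi\beta$} on $(M,\Sigma)$ is a smooth metric $g$ on $M-\Sigma$ which, for some such choices and some $\epsilon\in(0,1)$, has the form
\begin{equation}\label{edge}
g=\bar g+\rho^{1+\epsilon}h,\qquad \bar g=d\rho^2+\beta^2\rho^2\eta^2+w,
\end{equation}
near $\Sigma$. Here $h$ is {\em conormal}: its components in smooth local coordinates on $M$ remain bounded when repeatedly differentiated by $\rho\,\partial_\rho$, by the angular vector field, and along $\Sigma$. Such a metric is called {\em Einstein} if it is Einstein on $M-\Sigma$. Throughout, surfaces are identified with their Poincar\'e duals in real cohomology.

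Our main result is the following obstruction.

\begin{thm}\label{main}
Let $(X,\omega_0)$ be a compact connected symplectic $4$-manifold, let $\Sigma_0\subset X$ be a compact symplectic surface, and let $\beta$ be any real number in $(0,1]$. Suppose that
$$a=c_1(X)-(1-\beta)[\Sigma_0]$$
satisfies $a\cdot[\omega_0]<0$. Let $M$ be obtained by blowing up $\ell\geq0$ points off $\Sigma_0$ and $\ell'\geq 0$ points on $\Sigma_0$, and let $\Sigma\subset M$ be the proper transform of $\Sigma_0$. If
$$\ell+\beta^2\ell'\geq\frac{a^2}{3},$$
then $(M,\Sigma)$ carries no Einstein edge-cone metric of cone angle $2\pi\beta$.
\end{thm}

This will follow from a pair of curvature estimates. Let $s$ denote the scalar curvature, let $\lambda\leq0$ be the lowest eigenvalue of the self-dual Weyl curvature $W^+:\wedge^+\to\wedge^+$, and write $u_-=\max(-u,0)$ for any function $u$.

\begin{thm}\label{est}
Let $(X,\omega_0)$ be a compact connected symplectic $4$-manifold, and let $M=X\#n\overline{\CP}_2$, with exceptional classes $E_1,\dots,E_n$. Let $\beta\in(0,1]$, and let $\Sigma\subset M$ be any compact oriented embedded surface whose class has the form
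$$[\Sigma]=S+\sum m_jE_j,\qquad S\in H^2(X,\R),\quad (1-\beta)|m_j|\leq1 .$$
Suppose that $a=c_1(X)-(1-\beta)S$ satisfies $a\cdot[\omega_0]<0$ and $a^2\geq0$. Then every edge-cone metric $g$ of cone angle $2\pi\beta$ on $(M,\Sigma)$ has $s<0$ somewhere, and satisfies
\begin{eqnarray}
\int_{M-\Sigma}(s_-)^2\,d\mu&\geq&32\pi^2a^2,\label{one}\\
\int_{M-\Sigma}\left[(s+3\lambda)_-\right]^2d\mu&\geq&72\pi^2a^2.\label{two}
\end{eqnarray}
If equality holds in (\ref{one}), then $g$ is a K\"ahler metric of constant negative scalar curvature on $M-\Sigma$.
\end{thm}
Both constants are attained by K\"ahler-Einstein edge-cone metrics of negative scalar curvature, such as those of Jeffres, Mazzeo and Rubinstein \cite{jmr}.

For smooth metrics, with $\beta=1$, these results are due to LeBrun \cite{mos,ric}. Atiyah and LeBrun \cite{al} found the edge-cone version of the Hitchin-Thorpe inequality, which rules out $\ell+\beta^2\ell'>a^2$. LeBrun \cite{orb} then reached the threshold $\ell\geq a^2/3$ for $\beta=1/p$, with $p$ a positive integer, by working with the Seiberg-Witten equations on orbifolds. He conjectured that the obstruction persists for the other angles, where there is no orbifold to work on. Theorem \ref{main} proves this for the whole interval $0<\beta\leq1$.

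We follow the scheme of \cite{leb}: a light-cone argument selects a chamber in which the perturbed Seiberg-Witten equations must have a solution, and a Weitzenb\"ock formula turns that solution into information on curvature. We apply it to smooth metrics obtained by rounding off the edge. Rounding creates a large positive curvature near $\Sigma$; cf.\ Li and Mantoulidis \cite{lm}. We use this curvature to pay for a perturbation concentrated near $\Sigma$, which shifts $c_1$ by $-(1-\beta)[\Sigma]$. Such a compensating perturbation was used for cusps by Biquard \cite{biq}, and later by Rollin \cite{rol} and Di Cerbo \cite{dic}. The main point here is that, at any angle $\leq2\pi$, the unbounded parts of the scalar curvature, the Weyl curvature and the perturbation combine into a perfect square. The equations therefore never have to be solved on a singular space.

\section{Perturbed Seiberg-Witten Equations}

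In this section $M$, $\Sigma$, $\beta$ and $a$ are as in Theorem \ref{est}, but $g$ is a {\em smooth} metric on $M$.

A spin$^c$ structure on $M$ provides spinor bundles $V_\pm$ with determinant line bundle $L$. It also provides a real-quadratic map $\sigma:V_+\to\wedge^+$, which we normalize as in \cite{leb}. Thus the unit canonical spinor of an almost-Hermitian structure with fundamental form $\omega$ is sent to $\omega/4$, and
\begin{equation}\label{hopf}
|\sigma(\Phi)|^2=\frac18|\Phi|^4,\qquad |\nabla\sigma(\Phi)|^2\leq\frac12|\Phi|^2|\nabla_A\Phi|^2
\end{equation}
for every section $\Phi$ of $V_+$ and every unitary connection $A$ on $L$. The inequality holds because $\sqrt8\,\sigma$ is the Hopf map ${\mathbb C}^2\to\R^3$, whose derivative at $\Phi$ has norm $2|\Phi|$. The closed real $2$-form $iF_A$ represents $2\pi c_1(L)$. If $D_A\Phi=0$, the Weitzenb\"ock formula reads
\begin{equation}\label{weitz}
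2\Delta|\Phi|^2+4|\nabla_A\Phi|^2+s|\Phi|^2=8\langle iF_A^+,\sigma(\Phi)\rangle ,
\end{equation}
where $\Delta=d^*d$.

For a class $c\in H^2(M,\R)$, let $c^+$ be its projection, orthogonal for the intersection form, to the space of self-dual harmonic forms. Then $(c^+)^2\geq c^2$. Moreover, every closed form $\alpha$ in the class $c$ satisfies $\|\alpha^+\|^2_{L^2}\geq(c^+)^2$, because $c^+$ is the harmonic part of $\alpha^+$.

The perturbed Seiberg-Witten equations \cite{wit,km} are
\begin{equation}\label{sw}
D_A\Phi=0,\qquad iF_A^++\sigma(\Phi)=\varepsilon,
\end{equation}
where $\varepsilon$ is a given self-dual $2$-form, with harmonic part $\varepsilon_H$. We need the following consequence of Taubes' calculation of the Seiberg-Witten invariant; for $b^+=1$ see also \cite{ll}.

\begin{thm}[Taubes \cite{tau}]\label{taubes}
Let $\omega_1$ be a symplectic form on $M$, compatible with the orientation, and give $M$ its canonical spin$^c$ structure, so that $c_1(L)=c_1(M,\omega_1)$. Let $g$ be any smooth metric. If $b^+(M)>1$, then (\ref{sw}) has a smooth solution for every $\varepsilon$. If $b^+(M)=1$, let $\omega_g$ be a self-dual harmonic form with $[\omega_g]\cdot[\omega_1]>0$. Then (\ref{sw}) has a smooth solution whenever
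\begin{equation}\label{chamber}
\big([\varepsilon_H]-2\pi c_1(L)\big)\cdot[\omega_g]>0 .
\end{equation}
\end{thm}
Condition (\ref{chamber}) describes the chamber containing the large positive multiples of $\omega_1$, where the invariant is $\pm1$. Non-generic $\varepsilon$ are allowed by the compactness theorem for (\ref{sw}). When $b^+>1$ the solution may then be reducible, which will not matter.

\begin{lem}\label{exist}
Let $\xi$ be a closed $2$-form on $M$ with $[\xi]=2\pi(1-\beta)[\Sigma]$, and let $v$ be a smooth positive function. Then, for some spin$^c$ structure, the equations
\begin{equation}\label{swv}
D_A\Phi=0,\qquad iF_A^++v\,\sigma(\Phi)=\xi^+
\end{equation}
have a solution with
\begin{equation}\label{lower}
\int_Mv^2|\Phi|^4d\mu\geq32\pi^2(a^+)^2 .
\end{equation}
\end{lem}
\begin{proof}
For each $j$ there is a diffeomorphism of $M$ which reverses $E_j$ and fixes $H^2(X,\R)$ and the other exceptional classes. Hence, for any signs $\nu_j=\pm1$, symplectic blowing up gives a symplectic form $\omega_1$ on $M$, with class close to $[\omega_0]$, whose first Chern class is $c_1(X)+\sum\nu_jE_j$. For its canonical spin$^c$ structure, set
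$$\hat a=c_1(L)-(1-\beta)[\Sigma]=a+\sum\big(\nu_j-(1-\beta)m_j\big)E_j .$$
Since $(1-\beta)|m_j|\leq1$, we can choose the $\nu_j$ so that every term of the last sum has non-negative product with $a^+$. Then
\begin{equation}\label{signs}
\hat a^+\cdot a^+\geq(a^+)^2,\qquad\mbox{and so}\qquad(\hat a^+)^2\geq(a^+)^2 .
\end{equation}

Suppose that $b^+(M)=1$, so that the intersection form is Lorentzian. The hypotheses $a^2\geq0$ and $a\cdot[\omega_0]<0$ say that $a$ is a non-zero element of the closed cone opposite to $[\omega_0]$. The classes $[\omega_0]$, $[\omega_1]$ and $[\omega_g]$ lie in the same open cone, so $a^+$ is a negative multiple of $[\omega_g]$. By (\ref{signs}), $\hat a\cdot[\omega_g]<0$. This is exactly (\ref{chamber}) for $\varepsilon=\xi^+$.

The space $\wedge^+$ and its harmonic forms are conformally invariant. Whatever the value of $b^+$, Theorem \ref{taubes} therefore gives a solution $(A,\hat\Phi)$ of (\ref{sw}) for the metric $v^{-2}g$ and $\varepsilon=\xi^+$. By the conformal covariance of the Dirac operator, $A$ and $\Phi=v^{-3/2}\hat\Phi$ solve (\ref{swv}) for $g$. Finally, the closed form $iF_A-\xi$ represents $2\pi\hat a$, and its self-dual part is $-v\sigma(\Phi)$. Thus
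$$\frac18\int_Mv^2|\Phi|^4d\mu\geq4\pi^2(\hat a^+)^2\geq4\pi^2(a^+)^2$$
by (\ref{hopf}) and (\ref{signs}).
\end{proof}

Given $g$ and $\xi$, define two functions on $V_+$ by
\begin{eqnarray*}
P_1(\Phi)&=&s|\Phi|^2-8\langle\xi,\sigma(\Phi)\rangle,\\
P_2(\Phi)&=&|\Phi|^2P_1(\Phi)+8\left\langle\left(2W^+-\frac s3\right)\sigma(\Phi),\sigma(\Phi)\right\rangle .
\end{eqnarray*}
For $k=1,2$ and $x\in M$, let $U_k(x)$ be the least non-negative number such that
$$P_k(\Phi)\geq-U_k(x)\,|\Phi|^{2k}$$
for all $\Phi$ in the fiber over $x$. The $U_k$ are continuous. They do not depend on the spin$^c$ structure, because $P_k$ depends only on $\sigma(\Phi)$, and $\sigma$ maps each fiber onto $\wedge^+$. At points where $\xi=0$,
\begin{equation}\label{away}
U_1=s_-,\qquad U_2=\frac23(s+3\lambda)_- .
\end{equation}

The next result is LeBrun's argument \cite{ric,over} for the Weyl curvature estimate, with the perturbation carried along.

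\begin{prop}\label{smooth}
For any smooth metric $g$ and any $\xi$ as in Lemma \ref{exist},
$$\int_MU_k^2\,d\mu\geq32\pi^2(a^+)^2,\qquad k=1,2 .$$
\end{prop}
\begin{proof}
For a solution of (\ref{swv}), equation (\ref{weitz}) becomes
\begin{equation}\label{point}
2\Delta|\Phi|^2+4|\nabla_A\Phi|^2+P_1(\Phi)+v|\Phi|^4=0 .
\end{equation}
Taking $v=1$ and integrating, we get
\begin{equation}\label{first}
\int_M\left(4|\nabla_A\Phi|^2+|\Phi|^4\right)d\mu\leq\int_MU_1|\Phi|^2d\mu .
\end{equation}
The Cauchy-Schwarz inequality now gives $\int|\Phi|^4\leq\int U_1^2$, so the case $k=1$ follows from (\ref{lower}).

For $k=2$, take any smooth positive $v$ with $v^2\geq U_2$, and write $\sigma=\sigma(\Phi)$. On self-dual $2$-forms one has $(d+d^*)^2=\nabla^*\nabla-2W^++s/3$. Together with (\ref{hopf}), this yields
$$\int_M4|\Phi|^2|\nabla_A\Phi|^2d\mu\geq8\int_M|\nabla\sigma|^2d\mu\geq8\int_M\left\langle\left(2W^+-\frac s3\right)\sigma,\sigma\right\rangle d\mu .$$
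Multiply (\ref{point}) by $|\Phi|^2$ and integrate. The first term contributes $2\int|d|\Phi|^2|^2\geq0$, so
$$\int_Mv|\Phi|^6d\mu\leq-\int_MP_2(\Phi)\,d\mu\leq\int_Mv^2|\Phi|^4d\mu .$$
H\"older's inequality then gives
$$\int v^2|\Phi|^4\leq\left(\int v|\Phi|^6\right)^{2/3}\left(\int v^4\right)^{1/3}\leq\left(\int v^2|\Phi|^4\right)^{2/3}\left(\int v^4\right)^{1/3}.$$
Hence $\int v^4\geq\int v^2|\Phi|^4\geq32\pi^2(a^+)^2$ for the solution provided by Lemma \ref{exist}. Now let $v^2$ tend uniformly to $U_2$.
\end{proof}

\section{Rounding the Edge}

We next choose $g$ and $\xi$ so that Proposition \ref{smooth} gives information about an edge-cone metric. The choice is dictated by a local calculation.

\begin{xpl}
On a punctured disk bundle over $\Sigma$, consider the metric
$$d\rho^2+f(\rho)^2\eta^2+w ,$$
where $0<f\leq1$ and $|f'|\leq2$. Let $K=-f''/f$ be the Gauss curvature of the fibers, and set
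$$\xi=d\big((\beta-f')\eta\big).$$
Below, $O(1)$ denotes a quantity bounded in terms of $\eta$ and $w$ alone, independently of $f$.

Take the oriented orthonormal coframe $e^1=d\rho$, $e^2=f\eta$, $e^3$, $e^4$, where $e^3,e^4$ is a local oriented coframe for $w$ with connection form $\gamma$. Write $e^{ij}=e^i\wedge e^j$, $d\eta=\kappa\,e^{34}$ and $q=f\kappa/2$. The Levi-Civita connection forms, defined by $de^i=-\theta^i_j\wedge e^j$, are
$$\theta^2_1=f'\eta,\quad\theta^2_3=q\,e^4,\quad\theta^2_4=-q\,e^3,\quad\theta^3_4=\gamma-q\,e^2,\quad\theta^1_3=\theta^1_4=0 .$$
The first curvature form is thus $\Omega^1_2=Ke^{12}-f'\kappa\,e^{34}$. The others are all $O(1)$, because the unbounded factor $f'/f$ enters them only through the product $qf'/f=f'\kappa/2$. So the curvature operator on $\wedge^2$ is $K\,e^{12}\otimes e^{12}+O(1)$, while
$$\xi=Ke^{12}+(\beta-f')\kappa\,e^{34}.$$

Put $\omega=e^{12}+e^{34}$, and let $\Pi$ be the orthogonal projection of $\wedge^+$ onto $\omega^\perp$. The self-dual block of the curvature operator is $W^++s/12=\frac K2(1-\Pi)+O(1)$. Hence
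$$s=2K+O(1),\qquad2W^+-\frac s3=-K\Pi+O(1),\qquad\xi^+=\frac K2\,\omega+O(1).$$
Since $|\omega|\,|\sigma(\Phi)|=\frac12|\Phi|^2$, we may write $\langle\omega,\sigma(\Phi)\rangle=\frac t2|\Phi|^2$ with $t\in[-1,1]$. Then $|\Pi\sigma(\Phi)|^2=\frac18(1-t^2)|\Phi|^4$, and therefore
\begin{eqnarray}
P_1(\Phi)&=&\big[\,2K(1-t)+O(1)\,\big]\,|\Phi|^2,\label{p1}\\
P_2(\Phi)&=&\big[\,2K(1-t)-K(1-t^2)+O(1)\,\big]\,|\Phi|^4\nonumber\\
&=&\big[\,K(1-t)^2+O(1)\,\big]\,|\Phi|^4.\label{p2}
\end{eqnarray}
Thus a {\em lower} bound on $K$ bounds both $U_1$ and $U_2$, however large $K$ may be.
\end{xpl}

Taking $f=\beta\rho$ shows that the model metric $\bar g$ in (\ref{edge}) has bounded curvature. By conormality, the $j$-th $\bar g$-covariant derivative of $\rho^{1+\epsilon}h$ is $O(\rho^{1+\epsilon-j})$. The curvature of an edge-cone metric is therefore $O(\rho^{\epsilon-1})$, and in particular is square-integrable.

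\begin{lem}\label{round}
Let $g$ be an edge-cone metric of cone angle $2\pi\beta$, where $\beta\in(0,1]$. For all small $\delta>0$ there are a smooth metric $g_\delta$ and a smooth closed $2$-form $\xi_\delta$ on $M$ with the following properties, where $N_\delta=\{\rho\leq2\delta\}$ and $C$ is independent of $\delta$:
\begin{description}
\item{(i)} $g_\delta=g$ and $\xi_\delta=0$ outside $N_\delta$;
\item{(ii)} $[\xi_\delta]=2\pi(1-\beta)[\Sigma]$;
\item{(iii)} $C^{-1}g_*\leq g_\delta\leq Cg_*$ for a fixed smooth metric $g_*$ on $M$;
\item{(iv)} the functions $U_k$ of $(g_\delta,\xi_\delta)$ satisfy $\int_{N_\delta}U_k^2\,d\mu_{g_\delta}\leq C\delta^{2\epsilon}$.
\end{description}
\end{lem}
\begin{proof}
Because $\beta\leq1$, there is a smooth concave function $p$ on $[0,\infty)$ with $p(r)=r$ near $0$ and $p'(r)=\beta$ for $r\geq1$. It satisfies $\beta r\leq p(r)\leq r$, and $p(r)=\beta r+b$ for $r\geq1$, where $b\geq0$ is a constant. Fix a smooth cut-off function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Set
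$$f(\rho)=\beta\rho+\chi(\rho/\delta)\left(\delta^3p(\rho/\delta^3)-\beta\rho\right),$$
and on $N_\delta$ define
\begin{eqnarray*}
g_\delta&=&d\rho^2+f^2\eta^2+w+\big(1-\chi(\rho/2\delta)\big)\rho^{1+\epsilon}h,\\
\xi_\delta&=&d\big((\beta-f')\eta\big).
\end{eqnarray*}
Near $\rho=2\delta$ these equal $g$ and $0$, so they extend as in (i). Near $\rho=0$ we have $f=\rho$, so that $g_\delta=d\rho^2+\rho^2\eta^2+w$ and $\xi_\delta=(\beta-1)d\eta$ are smooth across $\Sigma$.

The closed form $\xi_\delta$ has compact support in the disk bundle. Its integral over each fiber is $2\pi(f'(0)-\beta)=2\pi(1-\beta)$, so the Thom isomorphism gives (ii). Property (iii) follows from $\beta\rho\leq f\leq\rho$.

On the region $\rho\leq\delta$, the pair $(g_\delta,\xi_\delta)$ is that of the Key Example. For $\rho\leq\delta/2$ the function $f=\delta^3p(\rho/\delta^3)$ is concave, so $K\geq0$. For $\delta/2\leq\rho\leq\delta$ we have $f=\beta\rho+b\delta^3\chi(\rho/\delta)$, so $f''=O(\delta)$ and $K=O(1)$. By (\ref{p1}) and (\ref{p2}), the $U_k$ are therefore bounded on $\rho\leq\delta$, uniformly in $\delta$.

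On the region $\delta\leq\rho\leq2\delta$ we have $f=\beta\rho$ and $\xi_\delta=0$. There the $j$-th covariant derivative of $g_\delta-\bar g$ is $O(\delta^{1+\epsilon-j})$ for $j\leq2$. So the curvature of $g_\delta$, and with it $U_k$, is $O(\delta^{\epsilon-1})$. Since $N_\delta$ has volume $O(\delta^2)$, this proves (iv).
\end{proof}

We now have everything needed for the curvature estimates.

\medskip\noindent{\bf Proof of Theorem \ref{est}.}
Apply Proposition \ref{smooth} to $(g_\delta,\xi_\delta)$, and write $a^+_\delta$ for the projection of $a$ determined by $g_\delta$. By (\ref{away}) and Lemma \ref{round},
\begin{eqnarray}
\int_{M-\Sigma}(s_-)^2d\mu_g+C\delta^{2\epsilon}&\geq&32\pi^2(a_\delta^+)^2,\label{d1}\\
\frac49\int_{M-\Sigma}\left[(s+3\lambda)_-\right]^2d\mu_g+C\delta^{2\epsilon}&\geq&32\pi^2(a_\delta^+)^2.\nonumber
\end{eqnarray}
Since $(a^+_\delta)^2\geq a^2$, letting $\delta\to0$ proves (\ref{one}) and (\ref{two}).

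Next we show that $s<0$ somewhere, even when $a^2=0$. Let $\alpha_\delta$ be the $g_\delta$-harmonic representative of $a$. Then
$$\|\alpha_\delta\|_{L^2}^2=2(a_\delta^+)^2-a^2\leq2(a^+_\delta)^2 .$$
Since $a\neq0$, there is a fixed smooth closed form $\zeta$ with $\int\alpha_\delta\wedge\zeta=1$ for all $\delta$. By (iii), its $L^2$ norm for $g_\delta$ is bounded. So $(a_\delta^+)^2$ is bounded away from zero, and (\ref{d1}) shows that $s_-\not\equiv0$.

Finally, suppose that equality holds in (\ref{one}). Let $(A_\delta,\Phi_\delta)$ be the solution given by Lemma \ref{exist} for $(g_\delta,\xi_\delta)$ and $v=1$. Integrating with respect to $g_\delta$, we have
$$\int|\Phi_\delta|^4\geq32\pi^2a^2,\qquad\int U_1^2\leq32\pi^2a^2+C\delta^{2\epsilon}.$$
Inequality (\ref{first}) now gives
$$\int\left(|\Phi_\delta|^2-U_1\right)^2+8\int|\nabla_{A_\delta}\Phi_\delta|^2\leq\int U_1^2-\int|\Phi_\delta|^4\leq C\delta^{2\epsilon}.$$
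On any compact subset of $M-\Sigma$ we have $g_\delta=g$ and $U_1=s_-$ once $\delta$ is small. There the self-dual forms $\sigma(\Phi_\delta)$ are bounded in $L^2$, and their lengths converge in $L^2$ to $s_-/\sqrt8$. By (\ref{hopf}) and H\"older's inequality, their covariant derivatives tend to $0$ in $L^{4/3}$. By Rellich's theorem and a diagonal argument, a subsequence converges in $L^1_{\rm loc}(M-\Sigma)$. The limit is a parallel self-dual form of length $s_-/\sqrt8$. Since $M-\Sigma$ is connected and $s_-\not\equiv0$, this length is a positive constant. Thus $g$ is K\"ahler, and $s$ is a negative constant.
\hfill\rule{.5em}{1em}\medskip

On the projective plane, this limits the angle along any surface of high degree, knotted or not.

\begin{cor}
Let $\Sigma\subset\CP_2$ be any smoothly embedded oriented surface of degree $d>3$. If $(\CP_2,\Sigma)$ carries an edge-cone metric of cone angle $2\pi\beta$ with $s\geq0$, then $\beta\geq1-3/d$.
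\end{cor}
\begin{proof}
Otherwise $a$ is a negative multiple of the hyperplane class, and Theorem \ref{est} says that $s<0$ somewhere.
\end{proof}

\section{Einstein Metrics and Cone Angles}

Let $\chi$ and $\tau$ now denote the Euler characteristic and the signature, and set
$$e_\pm=2\chi(M)\pm3\tau(M)-2(1-\beta)\chi(\Sigma)\mp(1-\beta^2)[\Sigma]^2 .$$
The Gauss-Bonnet and signature formulas of Atiyah and LeBrun \cite{al} say that every Einstein edge-cone metric of cone angle $2\pi\beta$ satisfies
\begin{equation}\label{gb}
e_\pm=\frac1{4\pi^2}\int_{M-\Sigma}\left(\frac{s^2}{24}+2|W^\pm|^2\right)d\mu .
\end{equation}
Here $|W^\pm|^2$ is the sum of the squares of the eigenvalues of $W^\pm$. In this normalization a K\"ahler metric has $|W^+|^2=s^2/24$.

\begin{prop}\label{strict}
Let $M$, $\Sigma$, $\beta$ and $a$ be as in Theorem \ref{est}. If $(M,\Sigma)$ carries an Einstein edge-cone metric of cone angle $2\pi\beta$, then
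$$e_+>\frac23a^2 .$$
\end{prop}
\begin{proof}
By Theorem \ref{est}, the constant $s$ is negative. Since $W^+$ is trace-free, $3|\lambda|\leq\sqrt6\,|W^+|$, with equality iff the two largest eigenvalues of $W^+$ coincide. By the Cauchy-Schwarz inequality,
\begin{equation}\label{alg}
(s+3\lambda)^2\leq\left(|s|+\sqrt6\,|W^+|\right)^2\leq27\left(\frac{s^2}{24}+2|W^+|^2\right),
\end{equation}
and the second step is an equality iff $|W^+|=|s|/(8\sqrt6)$. Combining (\ref{two}), (\ref{gb}) and (\ref{alg}), we get $e_+\geq\frac23a^2$.

If equality held, both steps of (\ref{alg}) would be equalities throughout $M-\Sigma$. Then $W^+$ would have a repeated eigenvalue everywhere, and $|W^+|^2=s^2/384$ would be a non-zero constant. A local theorem of Derdzi\'nski \cite{der} says that if $W^+$ is nowhere zero on an oriented Einstein $4$-manifold, and has a repeated eigenvalue at each point, then $|W^+|^{2/3}g$ is locally K\"ahler, compatibly with the orientation. So $g$ itself would be locally K\"ahler. This would force $|W^+|^2=s^2/24$, a contradiction.
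\end{proof}

The main theorem is now a matter of arithmetic.

\medskip\noindent{\bf Proof of Theorem \ref{main}.}
We have $c_1^2(X)=2\chi(X)+3\tau(X)$, and the adjunction formula gives $c_1(X)\cdot[\Sigma_0]=\chi(\Sigma_0)+[\Sigma_0]^2$. Hence
$$a^2=2\chi(X)+3\tau(X)-2(1-\beta)\chi(\Sigma_0)-(1-\beta^2)[\Sigma_0]^2 .$$
Each blow-up lowers $2\chi+3\tau$ by $1$, while $\chi(\Sigma)=\chi(\Sigma_0)$ and $[\Sigma]^2=[\Sigma_0]^2-\ell'$. Therefore
\begin{equation}\label{eplus}
e_+=a^2-\ell-\beta^2\ell' .
\end{equation}
Suppose that there is an Einstein edge-cone metric of cone angle $2\pi\beta$. Then $e_+\geq0$ by (\ref{gb}), so $a^2\geq0$. The hypotheses of Theorem \ref{est} now hold, with $S=[\Sigma_0]$ and every $m_j\in\{0,-1\}$. Proposition \ref{strict} and (\ref{eplus}) then give $\ell+\beta^2\ell'<a^2/3$, contrary to assumption.
\hfill\rule{.5em}{1em}\medskip

For example, let $\Sigma$ be a smooth plane curve of degree $10$, and let $M$ be the blow-up of $\CP_2$ at $17$ points off $\Sigma$. Here $a$ is $10\beta-7$ times the hyperplane class. If $\beta<7/10$, then $a^2<49<3\cdot17$, and Theorem \ref{main} applies. If $7/10\leq\beta\leq1$, then $e_+=a^2-17<0$. So $(M,\Sigma)$ has no Einstein edge-cone metric of any angle $\leq2\pi$. Yet both $e_+$ and $e_-$ are positive on the whole interval $0<\beta<(7-\sqrt{17})/10$, where the orbifold method reaches only $\beta=1/4,1/5,\dots$

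The same formulas show that Theorem \ref{est} is sharp. Suppose that $M=X$ is a complex surface, that $\Sigma$ is a smooth complex curve, and that $g$ is a K\"ahler-Einstein edge-cone metric with $s<0$. Then $e_+=a^2$, $|W^+|^2=s^2/24$ and $\lambda=s/6$. By (\ref{gb}), both (\ref{one}) and (\ref{two}) are equalities.

We also obtain a Miyaoka-Yau inequality, extending \cite{mos} to all cone angles $\leq2\pi$.

\begin{thm}
Let $M$, $\Sigma$, $\beta$ and $a$ be as in Theorem \ref{est}, and let $g$ be an Einstein edge-cone metric of cone angle $2\pi\beta$. Then $a^2\leq3e_-$. If equality holds, then $(M-\Sigma,g)$ is locally homothetic to the complex hyperbolic plane.
\end{thm}
\begin{proof}
By (\ref{gb}) and (\ref{one}),
$$e_-\geq\frac1{96\pi^2}\int_{M-\Sigma}s^2d\mu\geq\frac{a^2}3 .$$
If $a^2=3e_-$, then $W^-=0$ and (\ref{one}) is an equality. So $g$ is K\"ahler-Einstein with $s<0$ and $W^-=0$, and such a metric has constant negative holomorphic sectional curvature.
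\end{proof}

The hypothesis $\beta\leq1$ provides the lower bound on $K$ in Lemma \ref{round}, and our argument says nothing about larger angles. The smoothness of $\Sigma$ seems less essential, since (\ref{p1}) and (\ref{p2}) are linear in $K$. This suggests the following, which we have not proved.

\begin{conj}
Theorem \ref{est} remains true when $\Sigma$ has transverse double points, near which the metric is modeled on a product of two cones of angle $2\pi\beta$.
\end{conj}

\end{document}
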